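\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propdef}[theorem]{Proposition and Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{An arithmetic version of Kontsevich's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
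\subjclass[2020]{Primary 14N35, 14G40}

\begin{abstract}
We study the integer polynomial that vanishes when $3d$ points of the plane lie on a rational curve of degree $d$. We prove a product formula for it which gives Kontsevich's formula when one compares degrees, and a recursion for heights when one compares Mahler measures. We deduce that the height, divided by $d^2$ times the Kontsevich number, converges along almost all degrees. We cannot exclude that the limit is infinite, but the growth is at most logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

Through $3d-1$ general points of the plane there pass finitely many rational curves of degree $d$. Their number $N_d$ is an intersection number on a space of stable maps. It is computed by Kontsevich's formula (\cite{KM}, \cite{FP}), which expresses that a cross-ratio of four marked points has as many zeros as poles. Arakelov theory adds the base $\operatorname{Spec}\ZZ$ as an extra dimension, so that there is room for one more point condition. The resulting arithmetic intersection number $h_d$ is the height of the polynomial $R_d$ which vanishes when $3d$ points lie on a rational curve of degree $d$. While $N_d$ counts the solutions of the enumerative problem, $h_d$ measures the size of their equations.

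Our goal is to find the analogue of Kontsevich's formula for these heights and to use it to study their growth. We lift the classical formula to an identity of rational functions over $\ZZ$, in which the norm of the cross-ratio is factored into the polynomials $R_1,\ldots,R_d$. Integrating this identity gives
$$
  h_d=\sum_{e=1}^{d-1}K_{d,e}\,h_e+N_d\Big(d^2\gamma_d+\frac{5d}{2}\Big),
$$
with explicit positive integers $K_{d,e}$. Here $\gamma_d$ is the mean value of a Green function on the curves through random points. On such a curve the points form a determinantal process, and this allows us to show that $\gamma_d\geq-2/d$. It follows that $h_d/(3d^2N_d)$ converges to its limes inferior $\kappa\geq\frac12$ outside a set of degrees of density zero.

These results have two limitations. We have no closed formula for the integrals $\gamma_d$. Moreover, we do \emph{not} prove that $\kappa$ is finite: our upper bound for $h_d/(3d^2N_d)$ is $\log(39d)$. We show that $|\gamma_d|$ is $O(d^{-1/2}\log d)$ on average, whereas finiteness would follow from a bound $O(d^{-1/2-\varepsilon})$.

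The growth of $N_d$ was predicted by Di Francesco and Itzykson (\cite{DI}) and established by Tian and Wei (\cite{TW}), whose theorem we use. We do not know of earlier work on the numbers $h_d$. The closest arithmetic results that we know concern heights of sparse resultants (\cite{So}) and arithmetic intersection theory on spaces of pointed stable curves (\cite{Fr}). Our product formula resembles Poisson's formula for the resultant (\cite{GKZ}). The upper bound for $h_d$ is independent of the recursion and rests on Zhang's inequality (\cite{Zh}).

Section \ref{heights} introduces $R_d$ and $h_d$. The product formula is proved in section \ref{reducible}, and section \ref{recursion} derives the classical and the arithmetic recursion from it. Section \ref{random} contains the lower bound for $\gamma_d$, and section \ref{bounds} the bounds for $h_d$ and for the heights of the curves through algebraic points. These ingredients are put together in section \ref{large}.

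\section{Defining the heights}\label{heights}

Let $V_d$ be the closure of the set of irreducible rational curves in the projective space of plane curves of degree $d$. It is irreducible of dimension $3d-1$ and degree $N_d$. Its members through $3d-1$ general points are $N_d$ distinct irreducible nodal curves, which are smooth at these points.

\begin{notation}
Throughout we put $n=3d-1$. Points of $\PP^2$ are represented by vectors in $\CC^3$. We write $|p|$ for the Hermitian norm, and $u\cdot p$ and $u\times v$ for the bilinear scalar and cross products. A \emph{random} vector is uniformly distributed on the unit sphere, and different random vectors are independent. If $F$ is a polynomial in several vector variables, its \emph{Mahler measure} $m(F)$ is the expectation of $\log|F|$ at random vectors. For random $u,v$ and a unit vector $p$, the quantities $|u\cdot p|^2$ and $|u\times v|^2$ have densities $2(1-s)$ and $2s$ on $[0,1]$. Hence
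\begin{equation}\label{eq-means}
  \EE\log|u\cdot p|=-\tfrac34,\qquad \EE\log|u\times v|=-\tfrac14 .
\end{equation}
\end{notation}

\begin{propdef}\label{def-R}
The $3d$-tuples of points which lie on a member of $V_d$ form an irreducible hypersurface in $(\PP^2)^{3d}$, defined over $\QQ$. Let $R_d$ be its equation, normalized up to sign to have coprime integer coefficients. For general $P=(p_1,\ldots,p_n)$, the form $R_d(P,\,\cdot\,)$ is the product of equations of the $N_d$ curves through $P$. In particular, $R_d$ has degree $dN_d$ in each vector. We define
$$
  h_d:=m(R_d)+\tfrac{15}{4}\,d^2N_d .
$$
\end{propdef}

\begin{proof}
The $3d$-th fiber power of the universal curve is flat over $V_d$ with irreducible general fiber, so it is irreducible. Its image in $(\PP^2)^{3d}$ is closed, and the fiber of this image over a general $P$ is the union of the $N_d$ curves. Thus the image is a hypersurface. As $R_d$ is irreducible, $R_d(P,\,\cdot\,)$ is squarefree for general $P$. This gives the degree in the last vector, and by symmetry in all of them.
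\end{proof}

\begin{remark}
For the Fubini-Study metric, the height of $\PP^2_\ZZ$ is $\frac54$ (\cite{BGS}). So $h_d$ is the arithmetic degree of the product of the classes $\hat c_1(\mathcal O(1))^2$ of all factors on the hypersurface $\{R_d=0\}$. This explains our normalization, but is not used in the proofs.
\end{remark}

\begin{example}\label{ex-one}
We have $R_1=\det(p_1,p_2,p_3)$. By (\ref{eq-means}) we get $m(R_1)=-1$ and $h_1=\frac{11}4$.
\end{example}

Two points on a rational curve single out one of its equations, in the following way.

\begin{construction}\label{cons-F}
Let $f=(f_0,f_1,f_2)$ be a triple of binary forms of degree $d$. The resultant of $u\cdot f$ and $v\cdot f$ is an $\mathrm{SL}_2$-invariant of the pair $(u,v)$. Therefore
$$
  \Res(u\cdot f,v\cdot f)=F_f(u\times v)
$$
for a ternary form $F_f$ of degree $d$ whose coefficients are integer polynomials in those of $f$. Over any field, $F_f\neq0$ if the $f_i$ have no common zero. If $f$ parametrizes a curve $C$ of degree $d$ birationally, then $F_f$ is an equation of $C$. A linear substitution of the parameter multiplies $F_f$ by the $d^2$-th power of its determinant.

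Let $p_1,p_2\in\CC^3$ represent distinct smooth points of $C$. Choose $f$ with $f(1,0)=p_1$ and $f(0,1)=p_2$. This fixes $f$ up to multiplying the two variables by $d$-th roots of unity, which does not change $F_f$. We denote this equation by $F_C^{p_1,p_2}$.
\end{construction}

\begin{lemma}\label{lem-cross}
Let $t_1,t_2\in\PP^1$ be the preimages of $p_1,p_2$, and consider the cross-ratio
$$
  \lambda(a,b)=\frac{(a-b)(t_1-t_2)}{(a-t_1)(b-t_2)} .
$$
For general $u,v$ we have
$$
  F_C^{p_1,p_2}(u\times v)=\pm(u\cdot p_1)^d(v\cdot p_2)^d\prod_{a,b}\lambda(a,b),
$$
where $a$ runs over the zeros of $u\cdot f$ and $b$ over those of $v\cdot f$.
\end{lemma}

\begin{proof}
Use homogeneous coordinates with $t_1=(1,0)$ and $t_2=(0,1)$, and replace differences by determinants $[\;,\;]$. Write $u\cdot f(t)=\prod_a[a,t]$ and $v\cdot f(t)=\prod_b[b,t]$. The resultant is $\pm\prod_{a,b}[a,b]$, while $\prod_a[a,t_1]=u\cdot p_1$ and $\prod_b[b,t_2]=v\cdot p_2$.
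\end{proof}

\section{Reducible curves}\label{reducible}

The product of the equations $F_C^{p_1,p_2}$ of all curves through $P$ is proportional to $R_d(P,\,\cdot\,)$. We now determine the factor, whose zeros and poles come from reducible curves.

\begin{notation}
Whenever $1\leq e<d$ we put $j=d-e$. For a subset $I\subset\{1,\ldots,n\}$ with $3e$ elements, let $P_I=(p_i)_{i\in I}$ and
$$
  w(I)=\begin{cases} j^2&\text{if }1,2\in I,\\ e^2&\text{if }1,2\notin I,\\ -ej&\text{otherwise.}\end{cases}
$$
\end{notation}

\begin{lemma}\label{lem-divisor}
There is a constant $c\in\QQ^*$ such that for general $P$
$$
  \prod_{C\supset P}F_C^{p_1,p_2}(x)=c\,R_d(P,x)\prod_{e=1}^{d-1}\prod_{|I|=3e}R_e(P_I)^{ejN_jw(I)} .
$$
\end{lemma}

\begin{proof}
Call the marked points of $\overline M_{0,n+2}(\PP^2,d)$ by the names $a,b,1,\ldots,n$. Let $X$ be the $(\PP^1\times\PP^1)$-bundle over this space which chooses a line $u$ through the image of $a$ and a line $v$ through the image of $b$. The morphism
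$$
  \pi:X\to(\PP^2)^n\times(\PP^{2\vee})^2
$$
is proper and generically finite. Its general fiber consists of the triples $(C,a,b)$ of lemma \ref{lem-cross}. Hence the left hand side, evaluated at $x=u\times v$, equals
$$
  \pm(u\cdot p_1)^{dN_d}(v\cdot p_2)^{dN_d}\Nm(\lambda).
$$
We have $\divisor\Nm(\lambda)=\pi_*\divisor\lambda$ by \cite[proposition 1.4]{Fu}. Moreover, $\divisor\lambda=D(ab|12)-D(a1|b2)$, where each term is the sum, with multiplicity one, of the boundary divisors which separate the four marked points as indicated (\cite[section 6]{FP}). We push these divisors forward one at a time. In characteristic zero, the degree of a divisor over its image is the number of points in a general fiber.

Suppose first that both components have positive degree. Since $n=3d-1$, exactly one of them carries at least three times as many of the points $1,\ldots,n$ as its degree. Let $e$ be this degree and $I$ this set of points. If $|I|>3e$, the image has codimension at least two. If $|I|=3e$, the image is $\{R_e(P_I)=0\}$. Over a general point of it the first component is unique, because a general point on one of the $N_e$ curves through $3e-1$ points lies on none of the others. There are $N_j$ choices for the second component, through the remaining $3j-1$ points. These points are general, so the two curves meet transversally, and there are $ej$ choices for the node. The number of choices for $a$ is the degree of the component carrying it, and likewise for $b$. For $D(ab|12)$ these last choices give $j^2$ if $1,2\in I$ and $e^2$ if $1,2\notin I$. For $D(a1|b2)$ exactly one of $1,2$ lies in $I$, and they give $ej$. So $R_e(P_I)$ occurs with exponent $ejN_jw(I)$.

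Suppose now that one component is contracted. If it carries two of the points $1,\ldots,n$, or one of them together with both $a$ and $b$, the image has codimension at least two. Otherwise it carries exactly $\{a,b\}$, $\{a,1\}$ or $\{b,2\}$. The first divisor maps birationally onto $\{R_d(P,u\times v)=0\}$. This equation is reduced, since $(u,v)\mapsto u\times v$ is smooth outside a set of codimension two. The second divisor maps onto $\{u\cdot p_1=0\}$ with degree $dN_d$, the number of choices for $C$ and $b$. In the same way, the third maps onto $\{v\cdot p_2=0\}$ with degree $dN_d$.

Thus both sides have the same divisor. They are defined over $\QQ$, so $c$ is rational.
\end{proof}

The constant $c$ does not matter for degrees, but it does for heights.

\begin{lemma}\label{lem-unit}
We have $c=\pm1$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. Consider the $\ell$-adic Gauss valuation on the field of rational functions in the coordinates of the $p_i$, and extend it to an algebraic closure. Each $R_e(P_I)$ is a unit, and the form $R_d(P,\,\cdot\,)$ is primitive, i.e.\ integral with non-zero reduction. By Gauss' lemma, $c$ is an $\ell$-adic unit if each $F_C^{p_1,p_2}$ is primitive.

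The normalization of $C$ has a stable reduction (\cite{AO}). The image of the special fiber contains the reductions of the $p_i$, whose coordinates are algebraically independent over $\mathbb F_\ell$. The $k$-tuples on irreducible rational curves of degree $e$ form a set of dimension at most $3e-1+k$, defined over $\mathbb F_\ell$. So such a curve contains at most $3e-1$ of our points. As there are $3d-1$ points, the image must be a single irreducible curve of degree $d$. Hence one component of the special fiber has degree $d$.

Choose a coordinate on $\PP^1$ which reduces to a coordinate on this component. Then $C$ has an integral parametrization $f$ whose reduction has no common zero. Represent $t_1,t_2$ by primitive vectors. Then $f(t_i)$ is a unit multiple of $p_i$, and $[t_1,t_2]$ is a unit because $p_1$ and $p_2$ reduce to distinct points. So the normalization of construction \ref{cons-F} is achieved by an integral substitution with unit determinant. Therefore $F_C^{p_1,p_2}$ is a unit multiple of the primitive form $F_f$.
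\end{proof}

The two lemmas prove the product formula.

\begin{theorem}[Product formula]\label{thm-product}
For general $P=(p_1,\ldots,p_{3d-1})$ we have
$$
  \prod_{C\supset P}F_C^{p_1,p_2}(x)=\pm R_d(P,x)\prod_{e=1}^{d-1}\prod_{|I|=3e}R_e(P_I)^{ejN_jw(I)} .
$$
\end{theorem}

\begin{example}
Write $[ikl]=\det(p_i,p_k,p_l)$. For the conic through five points we obtain
$$
  F_C^{p_1,p_2}(x)=\pm R_2(P,x)\,\frac{[123][124][125][345]}{[134][135][145][234][235][245]} .
$$
\end{example}

\section{The two recursions}\label{recursion}

\begin{notation}
We put
$$
  K_{d,e}:=-ejN_j\sum_{|I|=3e}w(I)=e^2j\,(3jd-2e)\,N_j\,\frac{(3d-3)!}{(3e)!\,(3j-1)!} .
$$
To see the second equality, let $r=3e$ and $s=3j-1$. The sum of the $w(I)$ is $\frac{(n-2)!}{r!s!}$ times
$$
  j^2r(r-1)+e^2s(s-1)-2ejrs=(jr-es)^2-j^2r-e^2s=-e(3jd-2e).
$$
\end{notation}

\begin{remark}
The form $F_C^{p_1,p_2}$ is homogeneous of degree $d$ in each of $p_1,p_2$, and of degree $0$ in the other $p_i$. Comparing total degrees in theorem \ref{thm-product} gives
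\begin{equation}\label{eq-kontsevich}
  d(d-1)N_d=\sum_{e=1}^{d-1}e^2K_{d,e}N_e ,
\end{equation}
which is a form of Kontsevich's formula. For example, $K_{3,1}=32$ and $K_{3,2}=10$ give $N_3=12$. The values $K_{4,e}=1836,672,27$ give $N_4=620$.
\end{remark}

To compare Mahler measures we need the Green function of a rational curve.

\begin{definition}\label{def-green}
Let $f$ parametrize a nodal rational curve $C$ of degree $d$. Let $t$ be an affine coordinate on $\PP^1$ and $d^2t$ the Lebesgue measure. We use the same letter for a measure and its density. The pull-back of the Fubini-Study form, scaled to mass one, is
$$
  \nu=\frac{|f\wedge f'|^2}{\pi d\,|f|^4}\,d^2t .
$$
By Crofton's formula, it is the law of a uniformly chosen zero of $u\cdot f$ for random $u$. The \emph{Green function} of $C$ is
$$
  G(s,t)=\log|s-t|-U(s)-U(t),\qquad U=\tfrac1d\log|f|+\text{const},
$$
where the constant is chosen such that $\int G(s,t)\,\nu(s)=0$ for all $t$.

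A \emph{random curve} of degree $d$ is obtained by choosing random vectors $p_1,\ldots,p_n$ and then one of the $N_d$ curves through them uniformly. Let $t_i$ be the preimage of $p_i$. We define
$$
  \gamma_d:=\EE\,G(t_1,t_2).
$$
\end{definition}

The normalization of $G$ implies
\begin{equation}\label{eq-green}
  G(t_1,t_2)=\iint\log|\lambda(a,b)|\,\nu(a)\nu(b).
\end{equation}
So $G$ does not depend on the coordinate. Moreover $G(t_1,t_2)$ is integrable, since $\log|\lambda|$ is integrable against smooth forms of top degree on a resolution of $X$.

\begin{theorem}[Arithmetic Kontsevich formula]\label{thm-recursion}
For all $d\geq1$ we have
$$
  h_d=\sum_{e=1}^{d-1}K_{d,e}\,h_e+N_d\Big(d^2\gamma_d+\frac{5d}2\Big).
$$
\end{theorem}

\begin{proof}
Fix general unit vectors $p_i$. Take logarithms in lemma \ref{lem-cross} and average over random $u,v$. The point $u\times v$ is uniformly distributed in $\PP^2$. By (\ref{eq-means}) and (\ref{eq-green}) we get
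$$
  m(F_C^{p_1,p_2})-\tfrac d4=-\tfrac{3d}2+d^2G(t_1,t_2).
$$
Summing over $C$ and averaging over $P$, theorem \ref{thm-product} yields
$$
  m(R_d)-\sum_eK_{d,e}\,m(R_e)=N_d\big(d^2\gamma_d-\tfrac{5d}4\big).
$$
By (\ref{eq-kontsevich}), the left hand side equals $h_d-\sum_eK_{d,e}h_e-\frac{15}4dN_d$.
\end{proof}

\begin{example}
On a line, $G(t_1,t_2)=\log|p_1\times p_2|+\frac12$ for unit vectors $p_1,p_2$. So $\gamma_1=\frac14$ and $h_1=\frac{11}4$, in agreement with example \ref{ex-one}.
\end{example}

\section{Random curves}\label{random}

The Green function is not bounded below, so a lower bound for $\gamma_d$ has to use the distribution of the points on the curve. We start by computing it.

\begin{lemma}\label{lem-law}
Given the random curve $C$, the tuple $(t_1,\ldots,t_n)$ has a density proportional to
$$
  \prod_{i<k}|t_i-t_k|^2\prod_i|f(t_i)|^{-6}.
$$
\end{lemma}

\begin{proof}
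Let $z_1,\ldots,z_n$ be local coordinates at a general point of $V_d$, and choose parametrizations $f$ depending holomorphically on $z$. Up to a constant, the law of $(z,t)$ is the pull-back of the Fubini-Study volume under $(z,t)\mapsto(f(t_i))_i$. Its density is a constant times
$$
  |\det(\varphi_k(t_i))|^2\prod_i|f(t_i)|^{-6},\qquad \varphi_k=\det(f,f',\partial f/\partial z_k).
$$
Each $\varphi_k$ is a polynomial of degree at most $3d-2=n-1$. So $\det(\varphi_k(t_i))$ is the Vandermonde determinant times a function of $z$.
\end{proof}

\begin{notation}
We fix $C$ and denote this conditional law by $\mathbf P$. Give the polynomials of degree at most $n-1$ the norm $\|\varphi\|^2=\frac1\pi\int|\varphi|^2|f|^{-6}d^2t$. If $\varphi_1,\ldots,\varphi_n$ is an orthonormal basis, then $\mathbf P$ and its one-point marginal $\beta$ have densities
$$
  \frac{|\det(\varphi_k(t_i))|^2}{n!\,\prod_i\pi|f(t_i)|^6}
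  \qquad\text{and}\qquad
  \frac{\sum_k|\varphi_k(t)|^2}{n\pi|f(t)|^6}=\sup_\varphi\frac{|\varphi(t)|^2}{n\pi|f(t)|^6\|\varphi\|^2}.
$$
Hadamard's inequality gives
\begin{equation}\label{eq-hadamard}
  \mathbf P\leq\frac{n^n}{n!}\,\beta^{\otimes n}\leq\exp(n)\,\beta^{\otimes n}.
\end{equation}
\end{notation}

The next lemma is a case of the Ohsawa-Takegoshi theorem with optimal constant (\cite{Bl}, \cite{GZ}). We include a proof, by the twisted Bochner method used in those papers.

\begin{lemma}\label{lem-bergman}
We have $n\beta\geq2d\nu$.
\end{lemma}

\begin{proof}
Fix $t_0$. After a unitary transformation and a scaling, $f(t_0)=(1,0,0)$ and $f_2'(t_0)=0$. We have to show that $\sup_\varphi|\varphi(t_0)|^2/\|\varphi\|^2\geq2|f_1'(t_0)|^2$. By continuity in $f$ we may assume that $f_0$ and $f_1$ have no common zero on $\PP^1$. Omitting $f_2$ increases all norms, so we may assume $f=(f_0,f_1)$.

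Let $\varphi_0$ represent the evaluation at $t_0$, so that the supremum is $\|\varphi_0\|^2$. The current $\pi\delta_{t_0}-\overline{\varphi_0}|f|^{-6}$ annihilates all polynomials of degree at most $3d-2$. By Serre duality it equals $g_{\bar t}$ for a section $g$ of $\mathcal O(-3d)$, which is smooth apart from a polar part $1/(t-t_0)$. Then $s=f_1g$ is a smooth section of $\mathcal O(-2d)$ with $s(t_0)=f_1'(t_0)$.

We write $|s|_f^2=|s|^2|f|^4$ and
$$
  Ds=s_t+(\log|f|^4)_t\,s,\qquad \Theta=s_{\bar t}\,\bar s\,|f|^4,\qquad \omega=(\log|f|^2)_{t\bar t},\qquad \xi=\frac{|f_1|^2}{|f|^2}.
$$
Differentiation gives $|\xi_t|^2=\xi(1-\xi)\omega$, $\xi_{t\bar t}=(1-2\xi)\omega$ and
\begin{equation}\label{eq-bochner}
  (|s|_f^2)_{t\bar t}-2\operatorname{Re}\Theta_t=2\omega|s|_f^2+|Ds|_f^2-|s_{\bar t}|_f^2 .
\end{equation}
Consider the non-negative functions of $\xi\in(0,1]$
$$
  \tau=\frac{2(\xi-1-\log\xi)}{(1-\xi)^2}=\sum_{k\geq0}\frac{2(1-\xi)^k}{k+2},\qquad
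  \chi=\frac1\xi-\tau=\sum_{k\geq0}\frac{k(1-\xi)^k}{k+2}.
$$
They satisfy $\tau'=-2\chi/(1-\xi)$. Away from the zeros of $f_1$ this implies
$$
  \tau_{t\bar t}=\big(\xi(1-\xi)\tau'\big)'\omega=2\tau\omega-\frac{4\xi\chi}{1-\xi}\,\omega=2\tau\omega-\frac{|\tau_t|^2}{\chi}.
$$
At each zero of $f_1$, the distribution $\tau_{t\bar t}$ has in addition a point mass, equal to $-2\pi$ times the multiplicity.

Multiply (\ref{eq-bochner}) by $\tau$, integrate by parts over $\PP^1$ and drop the term $\tau|Ds|_f^2$. Using $2|\tau_t\Theta|\leq\chi|s_{\bar t}|_f^2+|\tau_t|^2|s|_f^2/\chi$, we obtain
$$
  \int(\tau+\chi)\,|s_{\bar t}|_f^2\,d^2t\geq2\pi|s(t_0)|_f^2=2\pi|f_1'(t_0)|^2 .
$$
The integrand is $|s_{\bar t}|_f^2/\xi=|\varphi_0|^2|f|^{-6}$. So the left hand side is $\pi\|\varphi_0\|^2$.
\end{proof}

\begin{definition}
For a probability measure $\theta$ and a positive measure $\rho$ we write $\Ent(\theta|\rho)=\int\log(\theta/\rho)\,\theta$. We take
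$$
  \rho=\tfrac1\pi\exp(-4U-1)\,d^2t,
$$
which is a smooth volume form on $\PP^1$ independent of the coordinate. The \emph{energy} of $C$ is $A(C):=\Ent(\nu|\rho)$. We denote its expectation for a random curve of degree $d$ by $\alpha_d$.
\end{definition}

Up to normalization, $A(C)$ is the Mabuchi energy of the metric induced on $\PP^1$. For a line we have $\rho=\nu$ and $A(C)=0$.

\begin{lemma}\label{lem-entropy}
We have $\Ent(\theta|\rho)\geq0$ for every smooth probability measure $\theta$ on $\PP^1$. In particular $A(C)\geq0$.
\end{lemma}

\begin{proof}
The logarithmic Hardy-Littlewood-Sobolev inequality (\cite{CL}, \cite{Be}) states that
$$
  \int\log(\pi\theta)\,\theta+2\iint\log|s-t|\,\theta(s)\theta(t)\geq-1 .
$$
Hence $\Ent(\theta|\rho)\geq-2\iint G\,\theta\otimes\theta$. The last integral equals $\iint\log|s-t|\,(\theta-\nu)^{\otimes2}$. It is non-positive because $\theta-\nu$ has total mass zero.
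\end{proof}

We will compare the points $t_i$ with the intersection of $C$ with three random lines. The following computation is a form of the relation between discriminants and the Mabuchi energy found by Paul (\cite{Pa}).

\begin{lemma}\label{lem-zeros}
For random $u$, the sum of $G(a,a')$ over the ordered pairs of distinct zeros of $u\cdot f$ has expectation $\frac d2(A(C)+\log d)$.
\end{lemma}

\begin{proof}
The functions $\sum_{a'}G(t,a')$ and $\log(|u\cdot f(t)|/|f(t)|)$ differ by a constant, and the first has $\nu$-mean zero. Letting $t$ tend to a zero $a$, we find
$$
  \sum_{a'\neq a}G(a,a')=\log\frac{|u\cdot f'(a)|}{|f(a)|}+2U(a)-\int\log\frac{|u\cdot f|}{|f|}\,\nu .
$$
Choose $a$ uniformly among the zeros, so that it has law $\nu$. The last integral has expectation $-\frac34$. Given $a$, the Kac-Rice formula says that $u$ is distributed on the unit sphere of the plane $u\cdot f(a)=0$, with density proportional to $|u\cdot f'(a)|^2$. Hence
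$$
  \frac{|u\cdot f'(a)|^2}{|f(a)|^2}=\zeta\cdot\pi d\,\nu(a),
$$
where $\zeta$ has density $2s$ on $[0,1]$, so that $\EE\log\zeta=-\frac12$. The expectation of the sum over $a'$ is therefore
$$
  -\tfrac14+\tfrac12\int\big(\log(\pi d\nu)+4U\big)\,\nu+\tfrac34=\tfrac12(A(C)+\log d).
$$
It remains to multiply by the number $d$ of zeros.
\end{proof}

\begin{theorem}\label{thm-positive}
For all $d\geq1$ we have
$$
  \gamma_d\geq\frac{\alpha_d}{18d}-\frac2d\geq-\frac2d .
$$
\end{theorem}

\begin{proof}
Fix $C$, and write $A=A(C)$ and $W=\sum_{i\neq k}G(t_i,t_k)$. Since $2(n-1)-6d=-4$, lemma \ref{lem-law} says that $\mathbf P=Z^{-1}\exp(W)\rho^{\otimes n}$ for a constant $Z$. By (\ref{eq-hadamard}), every tuple satisfies
$$
  W-\log Z\leq n+\sum_i\log(\beta/\rho)(t_i).
$$
Apply this to the $3d$ zeros of $u_1\cdot f$, $u_2\cdot f$ and $u_3\cdot f$, for random $u_1,u_2,u_3$, with one uniformly chosen zero removed. Pairs of zeros of different forms contribute $0$ to the expectation of $W$. Each pair survives the removal with probability $(n-1)/(3d)$. Moreover $\int\log(\beta/\rho)\,\nu\leq A$ by Jensen's inequality. With lemma \ref{lem-zeros} we get
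$$
  \log Z\geq\tfrac{n-1}2A-n-nA .
$$
On the other hand, as $\Ent(\mathbf P|\beta^{\otimes n})\geq0$,
$$
  \EE_{\mathbf P}W=\log Z+\Ent(\mathbf P|\rho^{\otimes n})\geq\log Z+n\Ent(\beta|\rho).
$$
By lemma \ref{lem-bergman} we can write $\beta=c\nu+(1-c)\theta$, with $c=2d/n$ and a smooth probability measure $\theta$. The function $s\log s$ is superadditive, so lemma \ref{lem-entropy} gives $\Ent(\beta|\rho)\geq cA-\log2$. Altogether,
$$
  \EE_{\mathbf P}W\geq\big(\tfrac{n-1}2-n+2d\big)A-2n=\tfrac d2A-2n .
$$
Now average over $C$. By symmetry $\EE W=n(n-1)\gamma_d$. The claim follows because $n(n-1)\leq9d^2$ and $n-1\geq d$.
\end{proof}

\section{Bounds for the heights}\label{bounds}

We need the following facts. Let $V\subset\PP^N$ be a geometrically irreducible variety over $\QQ$, and let $\mathrm{Ch}_V$ be its Chow form with coprime integer coefficients. The Faltings height $h(V)$ for the Fubini-Study metric satisfies $\log|\mathrm{Ch}_V|\leq h(V)$ at all tuples of unit vectors (\cite[sections 1.4 and 4.3]{BGS}). The height $h(p)$ of an algebraic point is the absolute logarithmic height, taken with the Hermitian norm at the infinite places. If the algebraic points with $h(p)\leq\mu$ are Zariski dense in $V$, then Zhang's inequality (\cite[theorem 5.2]{Zh}) gives
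$$
  h(V)\leq(\dim V+1)\deg(V)\,\mu .
$$

\begin{lemma}\label{lem-sup}
At all tuples of unit vectors we have $\log|R_d|\leq3d^2N_d\log(11d)$.
\end{lemma}

\begin{proof}
The triples $f$ whose coefficients are roots of unity are Zariski dense, so the corresponding non-zero forms $F_f$ are dense in $V_d$. Their coefficients are algebraic integers. A vector $x$ with entries of modulus one can be written as $u\times v$ with $|u||v|=\sqrt3$. In every complex embedding, Hadamard's inequality for the Sylvester matrix gives
$$
  |F_f(x)|\leq\big(3\sqrt3\,(d+1)\big)^d\leq(11d)^d .
$$
By Parseval's identity, the same bound holds for the norm of the coefficient vector. So we can take $\mu=d\log(11d)$.

Now evaluate $\mathrm{Ch}_{V_d}$ at the $3d$ hyperplanes given by passing through points $p_i$. Their coefficient vectors have norm at most $|p_i|^d$. We obtain an integer polynomial with the same zeros and the same degrees as $R_d$, hence a non-zero integer multiple of $R_d$.
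\end{proof}

\begin{theorem}\label{thm-bounds}
For all $d\geq1$ we have
$$
  \frac12\leq\frac{h_d}{3d^2N_d}\leq\log(39d).
$$
\end{theorem}

\begin{proof}
The upper bound follows from lemma \ref{lem-sup}, as $11\exp(\frac54)<39$. For the lower bound, the mean of $\log|R_d|$ over a torus is a convex function of the logarithms of its radii. On the unit torus it is non-negative, because $R_d$ has integer coefficients. The total degree of $R_d$ is $3d^2N_d$. So Jensen's inequality and (\ref{eq-means}) give $m(R_d)\geq-\frac34\cdot3d^2N_d$.
\end{proof}

The height $h(C)$ of a plane curve of degree $d$ over $\overline\QQ$ is $\frac{5d}4$ plus the absolute logarithmic height of an equation $F$. Here we use the Gauss norm at the finite places and $\exp(m(F))$ at the infinite ones.

\begin{corollary}
For algebraic points $p_1,\ldots,p_n$ in general position,
$$
  \frac1{N_d}\sum_{C\supset P}h(C)\leq d\sum_{i=1}^nh(p_i)+3d^2\log(11d)+\frac{5d}4 .
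$$
\end{corollary}

\begin{proof}
The local norms are multiplicative, so the sum on the left is the height of the curve $R_d(P,\,\cdot\,)=0$. Bound this form by the ultrametric inequality at the finite places and by lemma \ref{lem-sup} at the infinite ones.
\end{proof}

\section{Large degree}\label{large}

We finally read theorem \ref{thm-recursion} as an averaging property of the normalized heights.

\begin{notation}
We put
$$
  y_d=\frac{h_d}{3d^2N_d},\qquad k_{d,e}=\frac{e^2K_{d,e}N_e}{d^2N_d},\qquad \bar N_d=\frac{N_d}{(3d-1)!}.
$$
Then (\ref{eq-kontsevich}) and theorems \ref{thm-recursion} and \ref{thm-positive} become
\begin{equation}\label{eq-super}
  \sum_{e<d}k_{d,e}=1-\frac1d,\qquad y_d-\sum_{e<d}k_{d,e}y_e=\frac{\gamma_d}3+\frac5{6d}\geq0 .
\end{equation}
\end{notation}

By \cite[theorem 1.1]{TW} there are positive constants $a$ and $r$ such that $\bar N_d=a\,r^{-d}d^{-7/2}(1+O(1/d))$. We have
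$$
  k_{d,e}=\frac{e^3j(3jd-2e)}{3d^2(3d-1)(3d-2)}\cdot\frac{\bar N_e\bar N_j}{\bar N_d}
$$
and $jd\leq3jd-2e\leq3jd$. Writing $\asymp$ for bounds in both directions with absolute constants, we conclude that
\begin{equation}\label{eq-kernel}
  k_{d,e}\asymp d^{1/2}e^{-1/2}j^{-3/2},\qquad k_{d,d-j}=q_j\big(1+O(j/d)\big)\quad\text{for }j\leq d/2,
\end{equation}
where $q_j=j(3j-2)\bar N_jr^j/27=O(j^{-3/2})$.

\begin{lemma}\label{lem-drift}
Let $0<\varepsilon\leq\frac12$. There is $c>0$ such that for all large $d$
$$
  \sum_{e<d}k_{d,e}\,e^{-\varepsilon}-d^{-\varepsilon}\geq c\,d^{-1/2-\varepsilon}.
$$
\end{lemma}

\begin{proof}
The left hand side is $\sum_ek_{d,e}(e^{-\varepsilon}-d^{-\varepsilon})-d^{-1-\varepsilon}$. Keep only the terms with $e\leq d/2$. By (\ref{eq-kernel}), their coefficients have sum $\asymp d^{-1/2}$.
\end{proof}

\begin{theorem}\label{thm-limit}
Let $\kappa=\liminf y_d\in[\frac12,\infty]$. If $\kappa$ is finite, then
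$$
  \lim_{D\to\infty}\frac1D\sum_{D<d\leq2D}|y_d-\kappa|=0 .
$$
In either case, $h_d/(3d^2N_d)$ tends to $\kappa$ outside a set of degrees of density zero.
\end{theorem}

\begin{proof}
Only the displayed formula needs a proof. Fix $\eta>0$ and put $z_d=y_d-\kappa+\eta-d^{-1/4}$. Choose $D_0$ such that $z_d\geq0$ for $d\geq D_0$. By (\ref{eq-super}) and lemma \ref{lem-drift},
$$
  z_d-\sum_{e<d}k_{d,e}z_e\geq c\,d^{-3/4}-O(1/d).
$$
The terms with $e<D_0$ are $O(1/d)$ as well. Hence $z_d\geq\sum_{D_0\leq e<d}k_{d,e}z_e$ for all large $d$.

Let $D$ be large, and let $\bar z$ be the mean of $z_e$ over $D<e\leq2D$. By (\ref{eq-kernel}) there is an absolute constant $c_1>0$ such that for all $d>2D$
\begin{equation}\label{eq-lower}
  z_d\geq\sum_{2D<e<d}k_{d,e}z_e+c_1\bar z\,\frac{\sqrt D}d .
\end{equation}
We compare $z_d$ with $\psi(d)=\min\{1,\max\{0,d/D-2\}\}$. There is an absolute constant $c_2$ such that for all $d>2D$
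\begin{equation}\label{eq-upper}
  \psi(d)-\sum_{e<d}k_{d,e}\psi(e)=\frac{\psi(d)}d+\sum_{e<d}k_{d,e}\big(\psi(d)-\psi(e)\big)\leq c_2\frac{\sqrt D}d .
\end{equation}
Indeed, for $d\geq6D$ only the terms with $e<3D$ contribute, and for them $k_{d,e}=O(e^{-1/2}/d)$. For $d<6D$ the sum is at most $\sum_ek_{d,e}\,j/D=O(D^{-1/2})$.

By induction on $d$, (\ref{eq-lower}) and (\ref{eq-upper}) give $z_d\geq(c_1/c_2)\,\bar z\,\psi(d)$ for all $d>2D$. As $\liminf z_d=\eta$, we conclude that $\bar z\leq c_2\eta/c_1$. So the mean of $|y_e-\kappa|$ over $D<e\leq2D$ is at most $(1+c_2/c_1)\eta+D^{-1/4}$. This proves the claim, since $\eta$ was arbitrary.
\end{proof}

In the opposite direction, the bounds for the heights show that the archimedean term is small, and so they restrict the shape of random curves.

\begin{theorem}
For $D\geq2$ we have
$$
  \frac1D\sum_{D<d\leq2D}|\gamma_d|=O\Big(\frac{\log D}{\sqrt D}\Big),\qquad
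  \frac1D\sum_{D<d\leq2D}\alpha_d=O\big(\sqrt D\log D\big).
$$
\end{theorem}

\begin{proof}
By theorem \ref{thm-bounds}, all $y_e$ with $e\leq2D$ are $O(\log D)$. For $D<d\leq2D$, (\ref{eq-super}) and (\ref{eq-kernel}) therefore give
$$
  \frac{\gamma_d}3+\frac5{6d}=\frac{y_d}d+\sum_{e<d}k_{d,e}(y_d-y_e)=\sum_{j\leq D/2}q_j(y_d-y_{d-j})+O\Big(\frac{\log D}{\sqrt D}\Big).
$$
When we sum over $d$, the differences $y_d-y_{d-j}$ telescope to $O(j\log D)$. Hence $\sum_d\gamma_d=O(\sqrt D\log D)$. Both statements now follow from theorem \ref{thm-positive}.
\end{proof}

\begin{remark}
Suppose that $\gamma_d=O(d^{-1/2-\varepsilon})$ for some $0<\varepsilon\leq\frac12$. Then (\ref{eq-super}) and lemma \ref{lem-drift} show by induction that $y_d\leq M'-Md^{-\varepsilon}$ for suitable constants $M$ and $M'$. So $\kappa$ would be finite. We have not been able to prove such a bound.
\end{remark}

\begin{thebibliography}{GKZ}

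\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[Be]{Be} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem[Bl]{Bl} Z.~B\l ocki, \emph{Suita conjecture and the Ohsawa-Takegoshi extension theorem}, Invent. Math. 193 (2013), 149--158.

\bibitem[BGS]{BGS} J.-B.~Bost, H.~Gillet and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem[CL]{CL} E.~Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem[DI]{DI} P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, arXiv:hep-th/9412175.

\bibitem[Fr]{Fr} G.~Freixas i Montplet, \emph{An arithmetic Riemann-Roch theorem for pointed stable curves}, arXiv:0710.3374.

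\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, part 2 (1997), 45--96.

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GZ]{GZ} Q.~Guan and X.~Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015), 1139--1208.

\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[Pa]{Pa} S.~Paul, \emph{Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. 175 (2012), 255--296.

\bibitem[So]{So} M.~Sombra, \emph{The height of the mixed sparse resultant}, Amer. J. Math. 126 (2004), 1253--1260.

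\bibitem[TW]{TW} G.~Tian and D.~Wei, \emph{Asymptotics of enumerative invariants in $\CC P^2$}, arXiv:1609.06425.

\bibitem[Zh]{Zh} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995), 187--221.

\end{thebibliography}

\end{document}
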